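\documentclass[11pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sC}{\mathscr{C}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\SDE}[1]{\ensuremath{\mathbf{SDE}_{#1}(\sC)}}
\DeclareMathOperator*{\esssup}{ess\,sup}
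\DeclareMathOperator{\diag}{diag}

\title[SVEs in convex domains with matrix and operator kernels]{Stochastic Volterra Equations in convex domains with matrix and operator kernels: necessary and sufficient conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stochastic Volterra equations; Stochastic invariance; Matrix kernels; Complete positivity; Jumps}
\subjclass[2020]{60H20, 45D05, 60H15}

\begin{document}

\begin{abstract}
We characterize the kernels for which the invariance of a closed convex set passes from Stochastic Differential Equations to Stochastic Volterra Equations (SVEs): this happens if and only if a family of deterministic linear Volterra equations stays in the set. The kernel may be singular, of non-convolution type, and valued in matrices or in compact operators on a Hilbert space. The coefficients are continuous with linear growth, and the noise may have jumps. For arbitrary constant initial conditions in a convex domain of $\R^d$ containing no line, we list all such kernels. They are scalar and completely positive on each factor of a product decomposition of the domain, and for them our condition on the coefficients is also necessary. These results contain the invariance theorem of Abi Jaber, Alfonsi and Szulda and answer, for convex domains, their question on matrix kernels. Applications include Wishart-type equations with non-scalar kernels and time-fractional stochastic heat equations.
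\end{abstract}

\maketitle

\section{Introduction}

This paper is about weak solutions, confined to a closed convex set $\sC$, of the Stochastic Volterra Equation (SVE)
\begin{equation}\label{eq:SVE}
X_t=g(t)+\int_0^t\Gamma(t,s)\,b(s,X_s)\,\ud s+\int_0^t\Gamma(t,s)\,\sigma(s,X_s)\,\ud W_s,\qquad t\in[0,T].
\end{equation}
The set $\sC$ lies in $H=\R^d$ or in a separable Hilbert space $H$, the input curve $g$ is continuous, and $W$ is a Brownian motion or a square-integrable L\'evy noise. The kernel $\Gamma(t,s)$ is a linear map of $H$ and may blow up as $s\uparrow t$.

For convolution kernels, \cite{AJLP} constructed solutions in the orthant when the kernel is diagonal, and \cite{AJEE} introduced admissible input curves. \cite{Alf} treated general closed convex sets, with Lipschitz coefficients and scalar kernels that preserve nonnegativity. \cite{AS} added jumps on the half-line. The closest result to ours is \cite[Theorem 2.14]{AJAS}. It concerns Brownian noise in $\R^d$, continuous coefficients, and scalar non-convolution kernels that satisfy a H\"older condition in $L^2$ and are limits of continuous, nonincreasing, nonnegativity preserving kernels. It gives a $\sC$-valued solution when $\sC$ is invariant for the Stochastic Differential Equation (SDE) with coefficients $(\lambda b,\lambda\sigma)$. Here $\lambda$ ranges over the values $\Gamma(t,t)$ if $\Gamma$ is continuous, and over $\R_+$ otherwise.

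Much less is known for non-diagonal kernels. \cite{CT} build particular positive semidefinite affine processes through Markovian lifts. \cite[Remark 2.10]{AJAS} leave open the problem of finding domains and matrix kernels to which their method applies, and \cite[Section 2]{GO} meet the same obstacle on the cone of positive semidefinite matrices. For invariance of Markovian equations in infinite dimension, see \cite{AJT}.

Our main result, Theorem~\ref{thm:main}, identifies the exact hypothesis on the kernel. Invariance passes from SDEs to~\eqref{eq:SVE} if and only if the solution of the deterministic linear equation
\begin{equation}\label{eq:test}
x(t)=g(t)+\mu\int_0^t\Gamma(t,s)\bigl(y(s)-x(s)\bigr)\,\ud s
\end{equation}
stays in $\sC$ for every $\mu>0$ and every continuous $\sC$-valued function $y$. Besides being an equivalence, this extends \cite[Theorem 2.14]{AJAS} in the following ways.
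\begin{itemize}
\item The kernel may take values in matrices or compact operators, with no commutativity or invertibility assumption, even when it is singular.
\item The noise may have jumps, for every closed convex set.
\item Monotonicity and approximation by continuous kernels are not required. The H\"older condition is used only for path regularity.
\item For every bounded kernel, continuous or not, the SDE is needed for a single value of $\lambda$, the size of $\Gamma$ near the diagonal.
\end{itemize}

We then make the criterion explicit when $g$ is an arbitrary constant in a domain of $\R^d$. If the domain contains no line, Theorem~\ref{thm:class} shows that the kernel must be scalar and completely positive on each factor of a product decomposition of the domain. Theorem~\ref{thm:sharp} shows that, for these kernels, our condition on $(b,\sigma)$ is necessary as well. With non-constant input curves there are many other kernels, as our examples show. Note that the condition on $\Gamma$ is necessary for the conclusion to hold for the whole class of coefficients. We do not claim that it is necessary for one given pair $(b,\sigma)$.

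As in \cite{Alf} and \cite{AJAS}, the proof uses a scheme that separates the kernel from an SDE step. Their scheme divides by $\Gamma(t,t)$. Ours uses the SDE step as a random target $y$ in~\eqref{eq:test}, and applies directly to singular kernels. The sharp value of $\lambda$ for bounded kernels comes from a Paley--Wiener argument. We pass to the limit in $L^2(0,T)$, following \cite{AJCLP}. For scalar convolution kernels, the condition on~\eqref{eq:test} is the complete positivity of \cite{CN}.

Section~\ref{S:main} presents the scheme and the results, and Section~\ref{S:examples} gives examples. The existence theorems are proved in Section~\ref{S:proofmain}, and the results on constant initial conditions in Section~\ref{S:proofconst}. Section~\ref{S:kernels}, which is deterministic and does not rely on Sections~\ref{S:examples}--\ref{S:proofconst}, proves the properties of kernels that we use.

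\medskip
\textbf{Notation.} We fix $T>0$, a real separable Hilbert space $(H,|\cdot|)$ and a nonempty closed convex set $\sC\subset H$. The spaces $\cL(H)$ and $\cL_c(H)$ of bounded and compact operators carry the operator norm $\|\cdot\|$. For $H=\R^d$, both consist of all $d\times d$ matrices. We write $\|\cdot\|_I$ for the norm of Bochner $L^2$ spaces over an interval $I$, $\|\cdot\|_2$ when $I=[0,T]$, and $\|\cdot\|_{L^p}$ for the norm of $L^p(\Omega)$. The set of $\sC$-valued elements of $L^2(I;H)$ is $L^2(I;\sC)$. Constants $C$ may change from line to line and never depend on the discretization parameter $N$.

\section{Main results}\label{S:main}

The noise $W=(W^i)_{i\in\cI}$ is a finite or countable family of real c\`adl\`ag processes on $\R_+$, with a prescribed law. We assume that the family has independent and stationary increments, with $\E[W^i_t]=0$ and $\E[W^i_tW^j_t]=t\ind_{i=j}$. Integrands take values in $\ell^2(H):=\ell^2(\cI;H)$, whose norm is also written $|\cdot|$ and on which operators act componentwise. The integral $\int\varphi\,\ud W=\sum_i\int\varphi_i\,\ud W^i$ satisfies the It\^o isometry. This covers Brownian motions of any dimension. It also covers compensated Poisson random measures $\widetilde N$ with intensity $\ud t\,\nu(\ud e)$: take $W^i_t=\int_0^t\!\int f_i\,\ud\widetilde N$ for a countable orthonormal basis $(f_i)$ of $L^2(\nu)$.

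A \emph{$\sC$-valued weak solution} of~\eqref{eq:SVE} consists of a filtered probability space with the usual conditions, an adapted noise $W$ such that $W_t-W_s$ is independent of $\cF_s$ for $s\le t$, and a predictable $\sC$-valued process $X$ with $\sup_{t\le T}\E|X_t|^2<\infty$, such that~\eqref{eq:SVE} holds almost surely for each $t$.

\begin{assumption}\label{ass:coef}
The maps $b:[0,T]\times\sC\to H$ and $\sigma:[0,T]\times\sC\to\ell^2(H)$ are continuous, and $|b(t,x)|+|\sigma(t,x)|\le C_{LG}(1+|x|)$.
\end{assumption}

\begin{assumption}\label{ass:kernel}
The curve $g:[0,T]\to H$ is continuous. The kernel $\Gamma:[0,T]^2\to\cL_c(H)$ is measurable and vanishes for $s>t$, and $t\mapsto\Gamma(t,\cdot)$ is continuous from $[0,T]$ to $L^2(0,T;\cL_c(H))$.
\end{assumption}

Assumption~\ref{ass:kernel} is in force for all curves and kernels below. It holds for every square-integrable convolution kernel. We set
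\[
\omega(h)=\sup_{|t-s|\le h}\|\Gamma(t,\cdot)-\Gamma(s,\cdot)\|_2,\qquad
\kappa(\Gamma)=\lim_{h\downarrow0}\,\sup_{t\le T}\,\esssup_{s\ge t-h}\|\Gamma(t,s)\|\in[0,\infty].
\]
The H\"older condition of \cite[Assumption 2.2]{AJAS} reads $\omega(h)=O(h^\gamma)$. If $\Gamma$ is continuous on $\{s\le t\}$, then $\kappa(\Gamma)=\max_t\|\Gamma(t,t)\|$. We always have $\int_s^t\|\Gamma(t,r)\|^2\ud r\le\omega(t-s)^2$, and hence
\begin{equation}\label{eq:theta}
\vartheta(\beta)^2:=\sup_{t\le T}\int_0^te^{-2\beta(t-s)}\|\Gamma(t,s)\|^2\,\ud s\le\inf_{h>0}\bigl(\omega(h)^2+e^{-2\beta h}\omega(T)^2\bigr)\xrightarrow[\beta\to\infty]{}0 .
\end{equation}
The operator $(\Gamma z)(t)=\int_0^t\Gamma(t,s)z(s)\,\ud s$ is bounded from $L^2(0,T;H)$ to $C([0,T];H)$. For the weighted norm $\sup_te^{-\beta t}|z(t)|$, its norm is at most $\sqrt T\vartheta(\beta)$. By the contraction principle, deterministic Volterra equations with kernel $\Gamma$ and a Lipschitz nonlinearity therefore have a unique continuous solution, which depends continuously on the data.

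\subsection{Domain-preserving kernels and an approximation scheme}\label{S:scheme}

\begin{definition}\label{def:preserve}
The pair $(g,\Gamma)$ \emph{preserves} $\sC$ if the solution of~\eqref{eq:test} is $\sC$-valued for all $\mu>0$ and $y\in C([0,T];\sC)$. A scalar kernel $K$ is \emph{completely positive} if $(1,K)$ preserves $\R_+$.
\end{definition}

Continuous functions and step functions are both dense in $L^2(0,T;\sC)$, as one sees by projecting onto $\sC$. We may thus equally let $y$ range over step functions or over $L^2(0,T;\sC)$.

For $\lambda\in(0,\infty)$, we say that \SDE{\lambda} holds if, for every $(t,x)\in[0,T]\times\sC$, the equation with frozen time parameter
\begin{equation}\label{eq:SDE}
\xi_u=x+\int_0^u\lambda\,b(t,\xi_r)\,\ud r+\int_0^u\lambda\,\sigma(t,\xi_r)\,\ud W_r,\qquad u\in[0,T],
\end{equation}
has a $\sC$-valued weak solution. (If there are jumps, the predictable process $\xi$ is the left limit of the usual solution.) We say that \SDE{\infty} holds if \SDE{\lambda} holds for all $\lambda\in(0,\infty)$. For Brownian noise in $\R^d$, equivalent boundary conditions are recalled in \cite[Appendix A]{AJAS}.

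\medskip
\textbf{The kernel step.} Suppose that $(g,\Gamma)$ preserves $\sC$. We call $z\in L^2(0,T;H)$ an \emph{admissible input} if
\[
z=\alpha\,(y-g-\Gamma z)\quad\text{a.e.}
\]
for some bounded measurable $\alpha:[0,T]\to\R_+$ and some $y\in L^2(0,T;\sC)$. In particular, $z=0$ is admissible.

\begin{lemma}\label{lem:admissible}
If $z$ is an admissible input, then $g(t)+(\Gamma z)(t)\in\sC$ for all $t\in[0,T]$.
\end{lemma}

Fix $\kappa\in(0,\infty]$ with $\kappa\ge\kappa(\Gamma)$. For $N\ge1$ let $\delta=T/N$, $t_k=k\delta$, $I_k=(t_k,t_{k+1}]$, and
\begin{equation}\label{eq:lambdaN}
\lambda_N=\kappa\ \text{ if }\kappa<\infty,\qquad \lambda_N=\bigl(1+\omega(\delta)/\delta\bigr)^{1/2}\ \text{ if }\kappa=\infty .
\end{equation}
In both cases $\lambda_N^{-1}$ is bounded and $\lambda_N^2\delta\to0$.

\begin{prop}\label{prop:step}
For $N$ large there are bounded linear operators $S_k$ on $L^2(I_k;H)$, $0\le k<N$, with $\varepsilon_N:=\max_k\|S_k-\Id\|\to0$ and with the following property. If $z$ is an admissible input that vanishes after $t_k$ and $y\in L^2(I_k;\sC)$, then
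\[
z+\ind_{I_k}\,\delta^{-1}S_k\lambda_N^{-1}(y-g-\Gamma z)
\]
is an admissible input.
\end{prop}

Both statements are proved in Section~\ref{S:kernels}.

\medskip
\textbf{The SDE step.} A sequence of functions $e_N:[0,T]\times\sC\to\R_+$ is \emph{negligible} if $e_N(t,x)\le C(1+|x|)$ and $e_N\to0$ uniformly on compact sets. The next notion is a variant of the stochastic tangency of \cite{ADP}.

\begin{definition}\label{def:consistent}
Borel maps $F^N_{t,x}:\R^{\cI}\to H$, given for $N$ large and $(t,x)\in[0,T]\times\sC$, are \emph{consistent steps} if $x+\lambda_NF^N_{t,x}$ takes values in $\sC$ and
\[
F^N_{t,x}(W_\delta)=\delta\,b(t,x)+\sigma(t,x)W_\delta+R^N_{t,x},
\]
where $e_N(t,x):=\delta^{-1}|\E R^N_{t,x}|+\delta^{-1/2}\|R^N_{t,x}\|_{L^2}$ is negligible.
\end{definition}

Lemma~\ref{lem:steps} shows that consistent steps exist under \SDE{\kappa}.

\medskip
\textbf{The scheme.} Choose a Borel map $x\mapsto[x]$ from $\sC$ to a countable subset of $\sC$ with $|[x]-x|\le\delta^2$. Its only purpose is to ensure measurability. We work with the augmented filtration of $W$, and write $\Delta_kW=W_{t_{k+1}}-W_{t_k}$. Set $X^N_0=g(0)$. Once $z^N$ is defined on $[0,t_k]$, set for $s\in I_k$
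\begin{equation}\label{eq:scheme}
\begin{aligned}
X^N_s&=g(s)+\int_0^{t_k}\Gamma(s,r)z^N_r\,\ud r,\\
y^N_s&=[X^N_s]+\lambda_NF^N_{t_k,[X^N_s]}(\Delta_kW),\\
z^N|_{I_k}&=\delta^{-1}S_k\lambda_N^{-1}(y^N-X^N).
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:scheme}
The scheme is well defined, and $X^N$ is predictable and $\sC$-valued.
\end{lemma}

\begin{proof}
Suppose that $z^N\ind_{[0,t_k]}$ is $\cF_{t_k}$-measurable and admissible, as is the case for $k=0$. Then $X^N|_{I_k}$ is $\cF_{t_k}$-measurable and pathwise bounded, and it is $\sC$-valued by Lemma~\ref{lem:admissible}. By Definition~\ref{def:consistent}, $y^N$ is $\sC$-valued and $\E[\|y^N\|_{I_k}^2\,|\,\cF_{t_k}]<\infty$. Thus $y^N\in L^2(I_k;\sC)$ outside a null set, on which we replace it by $X^N$. By Proposition~\ref{prop:step}, $z^N\ind_{[0,t_{k+1}]}$ is admissible.
\end{proof}

At each step, $S_k$ perturbs the noise by a term of order $\varepsilon_N\sqrt\delta$, which may be much larger than the drift. Since $S_k$ is linear and deterministic, this term is centred. This is why the errors do not accumulate.

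\subsection{Existence of $\sC$-valued solutions}

\begin{theorem}\label{thm:main}
Let $(g,\Gamma)$ satisfy Assumption~\ref{ass:kernel}, and let $\kappa\in(0,\infty]$ with $\kappa\ge\kappa(\Gamma)$. The following are equivalent.
\begin{enumerate}
\item[(i)] The pair $(g,\Gamma)$ preserves $\sC$.
\item[(ii)] The SVE~\eqref{eq:SVE} has a $\sC$-valued weak solution for all $(b,\sigma)$ that satisfy Assumption~\ref{ass:coef} and \SDE{\kappa}.
\end{enumerate}
If $W$ is Brownian and $\omega(h)=O(h^\gamma)$ for some $\gamma>0$, every such solution has a continuous $\sC$-valued modification, for which $X-g$ is H\"older continuous of every order less than $\gamma$.
\end{theorem}

On a product domain, each factor may have its own constant. Let $H=H_1\times\dots\times H_m$ and $\sC=\sC_1\times\dots\times\sC_m$. We identify $\lambda\in(0,\infty)^m$ with the operator $\diag(\lambda_j\Id_{H_j})$, which gives a meaning to~\eqref{eq:SDE} and to \SDE{\lambda}. For $\kappa\in(0,\infty]^m$, condition \SDE{\kappa} means that \SDE{\lambda} holds for all $\lambda\in(0,\infty)^m$ such that $\lambda_j=\kappa_j$ whenever $\kappa_j<\infty$. The coefficients may couple the factors.

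\begin{theorem}\label{thm:product}
Let $g=(g_1,\dots,g_m)$ and $\Gamma=\diag(\Gamma_1,\dots,\Gamma_m)$, where $(g_j,\Gamma_j)$ preserves $\sC_j$. Let $\kappa\in(0,\infty]^m$ with $\kappa_j\ge\kappa(\Gamma_j)$. Under Assumption~\ref{ass:coef} and \SDE{\kappa}, the SVE~\eqref{eq:SVE} has a $\sC$-valued weak solution.
\end{theorem}

Theorems~\ref{thm:main} and~\ref{thm:product} are proved in Section~\ref{S:proofmain}.

\subsection{Constant initial conditions}

Let $\sC\subset\R^d$ have nonempty interior. A unit vector $n$ is a \emph{tangent normal} if it is the outward normal at a boundary point where $\sC$ has exactly one supporting hyperplane. We identify two kernels that agree for every $t$ and almost every $s$.

\begin{theorem}\label{thm:class}
For a matrix kernel $\Gamma$ satisfying Assumption~\ref{ass:kernel}, the following are equivalent.
\begin{enumerate}
\item[(i)] Let $W$ be a $d$-dimensional Brownian motion. For every $X_0\in\sC$ and all time-independent $(b,\sigma)$ satisfying Assumption~\ref{ass:coef} and \SDE{\infty}, the SVE~\eqref{eq:SVE} with $g\equiv X_0$ has a $\sC$-valued weak solution.
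\item[(ii)] The pair $(X_0,\Gamma)$ preserves $\sC$ for every $X_0\in\sC$.
\item[(iii)] For every tangent normal $n$ there is a completely positive kernel $K_n$ with $n^\top\Gamma=K_n\,n^\top$.
\end{enumerate}
If $\sC$ contains no line, they are also equivalent to:
\begin{enumerate}
\item[(iv)] In suitable linear coordinates, $\sC=\sC_1\times\dots\times\sC_m$ and $\Gamma=\diag(K_1\Id,\dots,K_m\Id)$, with completely positive kernels $K_j$.
\end{enumerate}
\end{theorem}

Balls, simplices and the cone $\mathbb S^n_+$ of positive semidefinite matrices are not products, so for them (i) forces the kernel to be scalar. The last theorem shows that the condition on the coefficients cannot be weakened. It holds for the general noise $W$.

\begin{theorem}\label{thm:sharp}
Let $\sC$ and $\Gamma$ be as in (iv) with $K_j\neq0$ for all $j$, and let $\kappa_j=\sup_t\esssup_sK_j(t,s)\in(0,\infty]$. Let $(b,\sigma)$ be time-independent and satisfy Assumption~\ref{ass:coef}. Then the equation
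\begin{equation}\label{eq:restart}
X_t=x+\int_0^t\ind_{s>a}\,\Gamma(t,s)\bigl(b(X_s)\,\ud s+\sigma(X_s)\,\ud W_s\bigr)
\end{equation}
has a $\sC$-valued weak solution for every starting time $a\in[0,T)$ and every $x\in\sC$ if and only if \SDE{\kappa} holds.
\end{theorem}

Theorems~\ref{thm:class} and~\ref{thm:sharp} are proved in Section~\ref{S:proofconst}.

\section{Explicit kernels and domains}\label{S:examples}

\subsection{Scalar kernels and the discrete preservation property}

If $K$ is completely positive, then $(c,K)$ preserves $\R_+$ for every $c\ge0$, by scaling and continuity. Applying this to each half-space containing $\sC$, we see that $(X_0,K\Id)$ preserves every closed convex set $\sC\subset\R^d$ that contains $X_0$. Taking $c=0$, dividing~\eqref{eq:test} by $\mu$ and letting $\mu\downarrow0$ shows that $K\ge0$.

\begin{prop}\label{prop:discrete}
Let $X_0\in\sC\subset\R^d$, and let $\Gamma$ be continuous on $\{s\le t\}$ with $\Gamma(s,s)$ invertible. Suppose that every function $t\mapsto X_0+\sum_{l:s_l\le t}\Gamma(t,s_l)x_l$, with $0\le s_1<\dots<s_n<T$, that lies in $\sC$ at the times $s_1,\dots,s_n$ lies in $\sC$ on $[0,T]$. Then $(X_0,\Gamma')$ preserves $\sC$, where $\Gamma'(t,s)=\Gamma(t,s)\Gamma(s,s)^{-1}$.
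\end{prop}

\begin{proof}
Let $y\in C([0,T];\sC)$ and $\mu\delta\le1$. Define $x^N(0-)=X_0$ and
\[
x^N(t)=X_0+\mu\delta\sum_{k<N:\,t_k\le t}\Gamma'(t,t_k)\bigl(y(t_k)-x^N(t_k-)\bigr).
\]
Then $x^N(t_k)=(1-\mu\delta)x^N(t_k-)+\mu\delta\,y(t_k)$, and induction on $k$ shows that $x^N$ is $\sC$-valued. This is the rectangle rule for~\eqref{eq:test} with the continuous kernel $\Gamma'$. It converges uniformly to the solution by the discrete Gr\"onwall lemma.
\end{proof}

This has two consequences. First, the hypothesis of Proposition~\ref{prop:discrete}, for all $X_0\in\sC$, is the condition on matrix kernels proposed in \cite[Remark 2.10]{AJAS}. By Theorem~\ref{thm:class}, on a closed convex domain with nonempty interior and no line it can hold only if $\Gamma(t,s)=\diag(K_j(t,s)\Id)\,\Gamma(s,s)$ for a product decomposition of the domain.

Second, Theorem~\ref{thm:main} contains \cite[Theorem 2.14]{AJAS}. Indeed, a scalar kernel satisfying their Assumption 2.8 meets the hypothesis of Proposition~\ref{prop:discrete} with $\sC=\R_+$ and $X_0=1$; this is their Proposition 7.1. So $\Gamma'$ is completely positive, and so is $\Gamma$, by Lemma~\ref{lem:admissible} with $\alpha(s)=\mu\Gamma(s,s)$. Under their Assumption 2.12, the kernel is a limit of such kernels in $C([0,T];L^2)$, by equicontinuity. It is thus completely positive. Finally, their hypothesis on $(b,\sigma)$ gives \SDE{\kappa} with $\kappa=\max_t\Gamma(t,t)$ for continuous kernels and with $\kappa=\infty$ otherwise. (If $\max_t\Gamma(t,t)=0$, then $\Gamma=0$ by Lemma~\ref{lem:max}.)

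\begin{example}[A non-monotone kernel]
Let $\varphi=0$ on $(-\infty,0)$, $\varphi(0)=1$ and $\varphi'(t)=\varphi(t-1)-\varphi(t)$ for a.e.\ $t>0$. For $g\equiv1$ and $K(t,s)=\varphi(t-s)$, equation~\eqref{eq:test} becomes $x'(t)=-(1+\mu)x(t)+x(t-1)+\mu y(t)$, with $x=1$ on $[-1,0]$. Hence $K$ is completely positive. Since $\varphi'(1+)=1-e^{-1}>0$, for $T>1$ it is not a limit of nonincreasing kernels.
\end{example}

\subsection{Matrix kernels}

\begin{example}[Kernels transported by a flow]
Let $K$ be completely positive and $X_0\in\sC\subset\R^d$. Let $(U_t)$ be a continuous family of invertible matrices with $U_0=\Id$ and $U_tU_s^{-1}\sC\subset\sC$ for $s\le t$. Then
\[
g(t)=U_tX_0,\qquad\Gamma(t,s)=K(t,s)\,U_tU_s^{-1}
\]
preserves $\sC$, and $\kappa(\Gamma)=\kappa(K)$. Indeed, if $x$ solves~\eqref{eq:test}, then $U^{-1}x$ solves~\eqref{eq:test} for $(X_0,K\Id)$ with target $U^{-1}y$. On $[0,t]$, this target and $X_0$ lie in the convex set $U_t^{-1}\sC$, and hence so does $U_t^{-1}x(t)$.

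For $\sC=\mathbb S^n_+$ one may take $U_t=e^{t\mathcal A}$, where $\mathcal Ax=Ax+xA^\top+\sum_iA_ixA_i^\top$ and the matrices $A,A_i$ are arbitrary. If $B$ is a matrix Brownian motion and $0<\kappa(K)<\infty$, the Wishart-type equation
\[
X_t=e^{t\mathcal A}X_0+\int_0^tK(t,s)\,e^{(t-s)\mathcal A}\Bigl((b_0+MX_s+X_sM^\top)\,\ud s+\sqrt{X_s}\,\ud B_s\,Q+Q^\top\ud B_s^\top\sqrt{X_s}\Bigr)
\]
thus has an $\mathbb S^n_+$-valued weak solution when $b_0-(n-1)\kappa(K)Q^\top Q\in\mathbb S^n_+$. This condition gives \SDE{\kappa(K)} by \cite[Theorem 2.4]{CFMT}.
\end{example}

\begin{example}[Cross-excitation]
Let $\sC\subset\R^d$ be a cone preserved by $(g,\Gamma)$, and let $\Phi$ be a bounded matrix Volterra kernel with $\Phi(t,s)\sC\subset\sC$. Composing kernels as integral operators, set $\tilde g=\sum_{n\ge0}(\Gamma\Phi)^ng$ and $\tilde\Gamma=\sum_{n\ge0}(\Gamma\Phi)^n\Gamma$. By~\eqref{eq:theta}, the series converge in $C([0,T];\R^d)$ and $C([0,T];L^2)$. Equation~\eqref{eq:test} for $(\tilde g,\tilde\Gamma)$ is the one for $(g,\Gamma)$ with target $y+\mu^{-1}\Phi x$. This target is $\sC$-valued whenever $x$ is, so Picard iteration shows that $(\tilde g,\tilde\Gamma)$ preserves $\sC$. Starting from $\sC=\R^d_+$ and $\Gamma=\diag((t-s)^{\alpha_i-1})$ with $\alpha_i\in(\frac12,1]$, one obtains full matrix kernels with several orders of singularity.
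\end{example}

\subsection{Operator kernels}

\begin{example}[Time-fractional stochastic heat equations]
Let $(e^{\tau A})$ be a strongly continuous contraction semigroup on $H$, compact for $\tau>0$, with $e^{\tau A}\sC\subset\sC$. Let $X_0\in\sC$ and $\alpha\in(\frac12,1)$. We use the classical subordination formulas, see \cite[Section 4]{Pru}. Let $p_\tau$ be the density at time $\tau$ of the subordinator with Laplace exponent $\zeta^\alpha$, and let $\theta_t$ be its first passage time above $t$. For $\mu\ge0$, set
\[
P_\mu(t)=\int_0^\infty e^{-\mu\tau}p_\tau(t)\,e^{\tau A}\,\ud\tau,\qquad g_\mu(t)=\E\bigl[e^{-\mu\theta_t}e^{\theta_tA}X_0\bigr].
\]
Their Laplace transforms are $(\zeta^\alpha+\mu-A)^{-1}$ and $\zeta^{\alpha-1}(\zeta^\alpha+\mu-A)^{-1}X_0$. So~\eqref{eq:SVE}, with $g=g_0$ and $\Gamma(t,s)=P_0(t-s)$, is the mild form of
\[
\partial_t^\alpha(X-X_0)=AX+b(X)+\sigma(X)\dot W .
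\]
Assumption~\ref{ass:kernel} holds, because $P_0(t)$ is compact and $\|P_0(t)\|\le\int_0^\infty p_\tau(t)\,\ud\tau=Ct^{\alpha-1}$. By Laplace transform, the solution of~\eqref{eq:test} is $x=g_\mu+\mu P_\mu*y$. Thus $x(t)$ is an integral of points $e^{\tau A}X_0$ and $e^{\tau A}y(s)$ of $\sC$ against a positive measure of total mass
\[
\E[e^{-\mu\theta_t}]+\mu\int_0^\infty e^{-\mu\tau}\,\P(\theta_t\ge\tau)\,\ud\tau=1 .
\]
Hence $(g,\Gamma)$ preserves $\sC$.

For instance, let $A$ be the Dirichlet Laplacian of a bounded open set $O$, $H=L^2(O)$ and $\sC=\{u:0\le u\le1\}$. Let $W$ be Brownian, $b(u)=u(1-u)$ and $\sigma_i(u)=f_i\sqrt{u(1-u)}$ with $\sum_i\int_Of_i^2<\infty$. At almost every point of $O$, equation~\eqref{eq:SDE} is a one-dimensional Wright--Fisher equation, which has a strong solution in $[0,1]$. So \SDE{\infty} holds, and the time-fractional stochastic Fisher--KPP equation has a solution with values in $[0,1]$.
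\end{example}

\section{Proofs of Theorems~\ref{thm:main} and~\ref{thm:product}}\label{S:proofmain}

We prove the two theorems together, under Assumption~\ref{ass:coef}. In the setting of Theorem~\ref{thm:product}, we define $\lambda_N$ and $S_k$ factor by factor, and call an input admissible if each of its components is. Lemma~\ref{lem:admissible}, Proposition~\ref{prop:step} and Lemma~\ref{lem:scheme} then hold as stated. In both settings, $\|\lambda_N^{-1}\|\le C$ and $\|\lambda_N\|^2\delta\to0$.

\subsection{A priori estimates}

\begin{lemma}\label{lem:apriori}
Let $p=2$, or let $p\ge2$ and $W$ be Brownian. Every $\sC$-valued weak solution satisfies
\[
\|X_t\|_{L^p}\le C(1+\sup|g|),\qquad\|X_t-g(t)-X_s+g(s)\|_{L^p}\le C(1+\sup|g|)\,\omega(|t-s|),
\]
where $C$ depends only on $p$, $T$, $C_{LG}$ and a modulus of continuity that dominates $\omega$.
\end{lemma}

\begin{proof}
For a deterministic operator-valued $f$ and predictable $u,v$, the It\^o isometry or the Burkholder--Davis--Gundy inequality, together with Minkowski's inequality, gives
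\begin{equation}\label{eq:BDG}
\Bigl\|\int_0^Tf(s)(u_s\,\ud s+v_s\,\ud W_s)\Bigr\|_{L^p}^2\le C\int_0^T\|f(s)\|^2\bigl(\|u_s\|_{L^p}^2+\|v_s\|_{L^p}^2\bigr)\,\ud s .
\end{equation}
Let $\mathcal B_p$ be the Banach space of adapted $L^p$-continuous processes, taken in predictable versions, with norm $\sup_te^{-\beta t}\|Y_t\|_{L^p}$. Given the solution $X$, set
\[
\Psi(Y)_t=g(t)+\int_0^t\Gamma(t,s)\,\frac{1+|Y_s|}{1+|X_s|}\,\bigl(b(s,X_s)\,\ud s+\sigma(s,X_s)\,\ud W_s\bigr).
\]
By~\eqref{eq:BDG}, $\Psi$ maps $\mathcal B_p$ into itself with Lipschitz constant $C\vartheta(\beta)$, which is at most $1/2$ for $\beta$ large. The process $X$ is its unique fixed point in $\mathcal B_2$. Since $\mathcal B_p\subset\mathcal B_2$, it is also the fixed point in $\mathcal B_p$, and its norm is at most twice that of $\Psi(0)$. This is the first bound. The second follows from~\eqref{eq:BDG} with $f=\Gamma(t,\cdot)-\Gamma(s,\cdot)$.
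\end{proof}

\begin{lemma}\label{lem:modulus}
Let $r_N\to0$. Let $\eta_N(t,x)$ be the supremum of $\|b(t,\xi)-b(t,x)\|_{L^2}+\|\sigma(t,\xi)-\sigma(t,x)\|_{L^2}$ over all $\sC$-valued random variables $\xi$ with $\|\xi-x\|_{L^2}\le r_N(1+|x|)$. Then $(\eta_N)$ is negligible.
\end{lemma}

\begin{proof}
Linear growth gives $\eta_N\le C(1+|x|)$. Suppose that $(t_N,x_N)\to(t,x)$ along a subsequence and that $\|\xi_N-x_N\|_{L^2}\le r_N(1+|x_N|)$. Then $\xi_N\to x$ in $L^2$. By continuity, linear growth and uniform integrability, $b(t_N,\xi_N)\to b(t,x)$ in $L^2$, and likewise for $\sigma$. So $\eta_N(t_N,x_N)\to0$, which gives uniform convergence on compact sets.
\end{proof}

\begin{lemma}\label{lem:steps}
Under \SDE{\kappa}, there exist consistent steps.
\end{lemma}

\begin{proof}
Let $\xi$ be a $\sC$-valued solution of~\eqref{eq:SDE} with $\lambda=\lambda_N$. By~\eqref{eq:BDG}, the finite number $m=\sup_{u\le\delta}\E|\xi_u-x|^2$ satisfies $m\le C\|\lambda_N\|^2\delta\,((1+|x|)^2+m)$. For $N$ large, independently of $(t,x)$, we deduce that $\sqrt m\le r_N(1+|x|)$, where $r_N=C\|\lambda_N\|\sqrt\delta\to0$. With $\eta_N$ as in Lemma~\ref{lem:modulus}, it follows that
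\[
\lambda_N^{-1}(\xi_\delta-x)=\delta\,b(t,x)+\sigma(t,x)W_\delta+R,\qquad|\E R|\le\delta\,\eta_N(t,x),\quad\|R\|_{L^2}\le C\sqrt\delta\,\eta_N(t,x).
\]
Define $F^N_{t,x}(W_\delta)=\E[\lambda_N^{-1}(\xi_\delta-x)\,|\,W_\delta]$. Conditioning preserves the two bounds on $R$. Since $\sC$ is closed and convex, $x+\lambda_NF^N_{t,x}(W_\delta)=\E[\xi_\delta\,|\,W_\delta]$ lies in $\sC$ almost surely. We set $F^N_{t,x}=0$ on the exceptional set.
\end{proof}

\subsection{Uniform estimates for the scheme}

In this subsection and the next, we assume that $(g,\Gamma)$ preserves $\sC$ and that consistent steps are given. We write $\E_k=\E[\,\cdot\,|\cF_{t_k}]$, and $\underline s=t_k$ for $s\in I_k$. Let $b^N_s$, $\sigma^N_s$ and $e^N_s$ be the values of $b$, $\sigma$ and $e_N$ at $(\underline s,[X^N_s])$. For $s\in I_k$, decompose
\[
\lambda_N^{-1}(y^N_s-X^N_s)=\delta u_s+v_s,\qquad u_s\text{ $\cF_{t_k}$-measurable},\quad\E_k[v_s]=0 .
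\]
Definition~\ref{def:consistent} and the bound $|[x]-x|\le\delta^2$ give
\begin{equation}\label{eq:uv}
\begin{gathered}
|u_s-b^N_s|\le e^N_s+C\delta,\qquad\E_k|v_s-\sigma^N_s\Delta_kW|^2\le\delta\,(e^N_s)^2,\\
|u_s|^2+\delta^{-1}\E_k|v_s|^2\le C(1+|X^N_s|^2).
\end{gathered}
\end{equation}
Since $S_k$ is linear, bounded and deterministic, on $I_k$ we have
\begin{equation}\label{eq:z}
z^N=S_ku+\delta^{-1}S_kv,\qquad\E_k[S_kv]=0\ \text{ in }L^2(I_k;H).
\end{equation}

\begin{lemma}\label{lem:bounds}
For $N$ large, $\sup_t\E|X^N_t|^2\le C$, and
\begin{equation}\label{eq:fz}
\E\Bigl|\int_0^Tf(s)z^N_s\,\ud s\Bigr|^2\le C\|f\|_2^2,\qquad f\in L^2(0,T;\cL(H)).
\end{equation}
Moreover, $(X^N)$ is tight in $L^2(0,T;\sC)$, and $\E\|X^N-g-\Gamma z^N\|_2^2\to0$.
\end{lemma}

\begin{proof}
Let $m_k=1+\sup_{s\in I_k}\E|X^N_s|^2$. By~\eqref{eq:uv}, $\E\|S_ku\|_{I_k}^2\le C\delta m_k$ and $\E\|\delta^{-1}S_kv\|^2_{I_k}\le Cm_k$. By~\eqref{eq:z}, the variables $\int_{I_k}fS_kv$ are martingale differences. Using their orthogonality and the Cauchy--Schwarz inequality, we get for $k\le N$
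\begin{equation}\label{eq:fzm}
\E\Bigl|\int_0^{t_k}fz^N\Bigr|^2\le2\sum_{l<k}\|f\|_{I_l}^2\Bigl(N\,\E\|S_lu\|_{I_l}^2+\E\|\delta^{-1}S_lv\|_{I_l}^2\Bigr)\le C\sum_{l<k}m_l\|f\|_{I_l}^2 .
\end{equation}
Take $f=\Gamma(t,\cdot)$ with $t\in I_k$. By induction all $m_k$ are finite, and $\bar m=\max_ke^{-2\beta t_k}m_k$ satisfies $\bar m\le C+Ce^{2\beta\delta}\vartheta(\beta)^2\bar m$. Choosing first $\beta$ and then $N$ large, we bound $\bar m$ uniformly in $N$. Now~\eqref{eq:fz} follows from~\eqref{eq:fzm}.

For $t\in I_k$, the difference $g(t)+(\Gamma z^N)(t)-X^N_t=\int_{t_k}^t\Gamma(t,s)z^N_s\,\ud s$ has second moment at most $C\omega(\delta)^2$. This proves the last assertion, and reduces the tightness of $(X^N)$ to that of $(\Gamma z^N)$.

Finite sums $\Gamma'(t,s)=\sum_i\phi_i(t)\psi_i(s)A_i$, with $\phi_i,\psi_i\in L^2(0,T)$ and $A_i$ of finite rank, are dense in $L^2([0,T]^2;\cL_c(H))$. For such a sum, $\Gamma'z^N:=\int_0^T\Gamma'(\cdot,s)z^N_s\,\ud s$ lies in a fixed finite-dimensional subspace of $L^2(0,T;H)$ and has bounded second moment. It is therefore tight. By~\eqref{eq:fz}, $\E\|\Gamma z^N-\Gamma'z^N\|_2^2\le C\iint\|\Gamma-\Gamma'\|^2$. So $(\Gamma z^N)$ is approximated uniformly in $N$ by tight sequences, and is tight.
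\end{proof}

Define $Z^N_t=\int_0^tb(s,X^N_s)\,\ud s+\int_0^t\sigma(s,X^N_s)\,\ud W_s$. We will use the following standard consequence of stopping. If $M$ is a square-integrable $H$-valued martingale starting from zero, in discrete time or with continuous bracket, then
\begin{equation}\label{eq:Lenglart}
\P(|M_t|>\epsilon)\le\eta/\epsilon^2+\P(\langle M\rangle_t>\eta),\qquad\epsilon,\eta>0 .
\end{equation}

\begin{lemma}\label{lem:residual}
For every $f\in L^2(0,T;\cL(H))$, we have $\int_0^Tfz^N\,\ud s-\int_0^Tf\,\ud Z^N\to0$ in probability.
\end{lemma}

\begin{proof}
Both integrals have second moment at most $C\|f\|_2^2$, by~\eqref{eq:fz} and~\eqref{eq:BDG}. By density of step functions, it suffices to treat $f=\ind_{[0,t]}\Id$. By the same bound, we may replace $t$ with the nearest grid point. The difference is then a partial sum of
\[
D_k=\int_{I_k}z^N_s\,\ud s-\bigl(Z^N_{t_{k+1}}-Z^N_{t_k}\bigr).
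\]
Let $\Pi_N$ be the operator that replaces a function by its average on each $I_k$. Since $X^N|_{I_k}$ is $\cF_{t_k}$-measurable, \eqref{eq:z} gives
\begin{align*}
\E_kD_k&=\int_{I_k}\bigl((S_ku)_s-b(s,X^N_s)\bigr)\,\ud s,\\
D_k-\E_kD_k&=\frac1\delta\int_{I_k}(S_kv-v)_s\,\ud s+\frac1\delta\int_{I_k}(v_s-\sigma^N_s\Delta_kW)\,\ud s+\int_{I_k}\bigl((\Pi_N\sigma^N)_s-\sigma(s,X^N_s)\bigr)\,\ud W_s .
\end{align*}
By~\eqref{eq:uv}, the Cauchy--Schwarz inequality and the It\^o isometry,
\begin{equation}\label{eq:Dk}
\Bigl(\sum_k|\E_kD_k|\Bigr)^2+\sum_k\E_k|D_k-\E_kD_k|^2\le C\,\cE_N(X^N),
\end{equation}
where, for $x\in L^2(0,T;\sC)$ and with $x^\circ(s)=(\underline s,[x(s)])$,
\[
\cE_N(x)=(\varepsilon_N^2+\delta^2)(1+\|x\|_2^2)+\|e_N(x^\circ)\|_2^2+\|b(x^\circ)-b(\cdot,x)\|_2^2+\|\Pi_N\sigma(x^\circ)-\sigma(\cdot,x)\|_2^2 .
\]

We claim that $\cE_N\to0$ uniformly on compact subsets of $L^2(0,T;\sC)$. Otherwise, along a subsequence, $\cE_N(x_N)$ is bounded away from $0$, while $x_N\to x$ almost everywhere and $\sup_N|x_N|\in L^2$. Then $x_N^\circ(s)\to(s,x(s))$ for almost every $s$. By dominated convergence, $e_N(x_N^\circ)\to0$ in $L^2$, and both $b(x_N^\circ)$ and $b(\cdot,x_N)$ tend to $b(\cdot,x)$ in $L^2$. The same holds for $\sigma$. As the $\Pi_N$ are contractions that converge strongly to the identity, $\cE_N(x_N)\to0$, a contradiction.

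By tightness, $\cE_N(X^N)\to0$ in probability. The lemma follows from~\eqref{eq:Dk} and~\eqref{eq:Lenglart}.
\end{proof}

\subsection{Weak convergence of the scheme}

\begin{prop}\label{prop:existence}
If $(g,\Gamma)$ preserves $\sC$ and consistent steps exist, then~\eqref{eq:SVE} has a $\sC$-valued weak solution.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:bounds}, along a subsequence $(X^N,W)$ converges in law in $L^2(0,T;\sC)\times D(\R_+;\R)^{\cI}$, where $D$ is the Skorokhod space. Denote the limit by $(X,W)$, and let $(\cF_t)$ be the usual augmentation of the filtration generated by $(X\ind_{[0,t]},W_{\cdot\wedge t})$. As $W$ has no fixed jump time, evaluation at a given time is almost surely continuous. Hence the independence of the increments of $W$ after $t$ from the past passes to the limit. It extends to $\cF_t$ by right-continuity. We choose the predictable representative $X_s=\lim_nn\int_{s-1/n}^sX_r\,\ud r$, set equal to a fixed point of $\sC$ where the limit does not exist. Fatou's lemma, applied to $\int_A|X^N_s|^2\ud s$ for Borel sets $A$, gives $\E|X_s|^2\le C$ for almost every $s$.

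Let $Z_t=\int_0^tb(s,X_s)\,\ud s+\int_0^t\sigma(s,X_s)\,\ud W_s$. We claim that
\begin{equation}\label{eq:joint}
\Bigl(X^N,\int_0^Tf\,\ud Z^N\Bigr)\Longrightarrow\Bigl(X,\int_0^Tf\,\ud Z\Bigr),\qquad f\in L^2(0,T;\cL(H)).
\end{equation}
By~\eqref{eq:BDG} we may assume that $f$ is bounded. Then $x\mapsto fb(\cdot,x)$ and $x\mapsto\varphi(x):=f\sigma(\cdot,x)$ are continuous from $L^2(0,T;\sC)$ to $L^2$. Let $Q_J$ be the operator on $L^2(0,T;\ell^2(H))$ that keeps the first $J$ components and, on each cell of the grid of mesh $T/J$, replaces a function by its average over the previous cell (by $0$ on the first cell). The integral $\int Q_J\varphi(X)\,\ud W$ is a finite sum, and an almost surely continuous function of $(X,W)$. So~\eqref{eq:joint} holds when $\varphi$ is replaced by $Q_J\varphi$. The $Q_J$ are contractions that converge strongly to the identity, hence uniformly on compact sets. By tightness, $\|Q_J\varphi(X^N)-\varphi(X^N)\|_2\to0$ in probability as $J\to\infty$, uniformly in $N$, and likewise for $X$. Now~\eqref{eq:Lenglart} gives~\eqref{eq:joint}.

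Fix $t$ and let $f_t=\int_0^t\Gamma(r,\cdot)\,\ud r$, so that $\int_0^t(\Gamma z^N)(r)\,\ud r=\int_0^Tf_tz^N\,\ud s$. Lemmas~\ref{lem:bounds} and~\ref{lem:residual} show that $\int_0^t(X^N_r-g(r))\,\ud r-\int_0^Tf_t\,\ud Z^N\to0$ in probability. Let $Y$ be a predictable version of the mean-square continuous process $g(r)+\int_0^r\Gamma(r,s)\,\ud Z_s$. By~\eqref{eq:joint} and the stochastic Fubini theorem,
\[
\int_0^t(X_r-g(r))\,\ud r=\int_0^Tf_t\,\ud Z=\int_0^t(Y_r-g(r))\,\ud r\quad\text{a.s.}
\]
As $t$ is arbitrary, $X=Y$ holds $\ud t\otimes\P$-almost everywhere. By mean-square continuity, $Y_t\in\sC$ almost surely for every $t$. The projection of $Y$ onto $\sC$ is the required solution.
\end{proof}

\subsection{Conclusion}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:product}]
Lemma~\ref{lem:steps} and Proposition~\ref{prop:existence} give Theorem~\ref{thm:product} and the implication (i)$\Rightarrow$(ii) of Theorem~\ref{thm:main}. Conversely, assume (ii), and take $b(t,x)=\mu(y(t)-x)$ and $\sigma=0$, with $y\in C([0,T];\sC)$. The solution of~\eqref{eq:SDE} moves along the segment from $x$ to $y(t)$, so \SDE{\kappa} holds. If $X$ is a $\sC$-valued solution of~\eqref{eq:SVE}, then $t\mapsto\E[X_t]$ is $\sC$-valued and solves~\eqref{eq:test}. This proves (i). The path regularity follows from Lemma~\ref{lem:apriori} and Kolmogorov's criterion.
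\end{proof}

\section{Proofs of Theorems~\ref{thm:class} and~\ref{thm:sharp}}\label{S:proofconst}

\subsection{Classification of the kernels}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
We use the fact that a closed convex subset of $\R^d$ with nonempty interior is the intersection of its tangent half-spaces \cite[Theorem 18.8]{Roc}. The implication (ii)$\Rightarrow$(i) is Theorem~\ref{thm:main} with $\kappa=\infty$.

\smallskip
(i)$\Rightarrow$(ii). By continuity, we may assume that $X_0$ is an interior point. Let $\rho(x)=\min(1,\mathrm{dist}(x,\R^d\setminus\sC))$. For $p\in\sC$ and $\mu,\epsilon>0$, consider the Lipschitz coefficients $b(x)=\mu(p-x)$ and $\sigma(x)=\epsilon\rho(x)\Id$. They satisfy \SDE{\infty}. Indeed, during an excursion outside $\sC$ the solution of~\eqref{eq:SDE} would solve $\xi'=\lambda\mu(p-\xi)$ starting from a point of $\sC$, and so would remain in $\sC$.

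Let $X$ be a $\sC$-valued solution given by (i), and let $h:[0,T]\to\R^d$ be bounded and measurable. By Girsanov's theorem, there are an equivalent measure $\mathbb Q$ and a $\mathbb Q$-Brownian motion $W'$ such that
\[
X_t=X_0+\Gamma\bigl(b(X)+\rho(X)h\bigr)(t)+\epsilon\int_0^t\Gamma(t,s)\rho(X_s)\,\ud W'_s .
\]
The density is square-integrable, so $\sup_t\E^{\mathbb Q}|X_t|^2<\infty$ by Lemma~\ref{lem:apriori} with $p=4$. Let $x^h$ solve
\begin{equation}\label{eq:control}
x^h=X_0+\Gamma\bigl(\mu(p-x^h)+\rho(x^h)h\bigr).
\end{equation}
The Lipschitz property and~\eqref{eq:theta} give $\sup_t\E^{\mathbb Q}|X_t-x^h(t)|^2\le C\epsilon^2$, with $C$ independent of $\epsilon$. Hence $x^h$ is $\sC$-valued.

Now let $y$ be a $\sC$-valued step function, let $x$ solve~\eqref{eq:test}, and set $z=\mu(y-x)$. Suppose that $x$ lies in $\sC$ on $[0,a]$ and that $y=p$ on $(a,a']$. For $\theta\in(0,1)$, the function $x_\theta=(1-\theta)X_0+\theta x=X_0+\theta\Gamma z$ lies in the interior of $\sC$ on $[0,a]$. Therefore
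\[
h=\ind_{[0,a]}\,\frac{\theta z-\mu(p-x_\theta)}{\rho(x_\theta)}
\]
is bounded. For this $h$, the solution of~\eqref{eq:control} equals $x_\theta$ on $[0,a]$ and satisfies
\[
x^h=X_0+\theta\,\Gamma(z\ind_{[0,a]})+\mu\,\Gamma\bigl((p-x^h)\ind_{(a,T]}\bigr).
\]
As $\theta\to1$, it converges to $x$ on $[0,a']$. So $x$ lies in $\sC$ on $[0,a']$, and (ii) follows by induction over the steps of $y$.

\smallskip
(ii)$\Rightarrow$(iii). Let $n$ be a tangent normal at $x_0$. Take $v\in\sC-x_0$ and a Borel set $A\subset[0,T]$. Let $x^\mu$ solve~\eqref{eq:test} with $g\equiv x_0$ and $y=x_0+v\ind_A$. Then $n^\top(x^\mu-x_0)\le0$, and $(x^\mu-x_0)/\mu\to\Gamma(v\ind_A)$ as $\mu\downarrow0$. Hence
\[
\int_An^\top\Gamma(t,s)v\,\ud s\le0,\qquad t\in[0,T].
\]
This extends to all $v$ in the closed cone generated by $\sC-x_0$. That cone is the half-space $\{n^\top v\le0\}$, because the supporting hyperplane at $x_0$ is unique. So the integral vanishes when $v\perp n$. Thus $n^\top\Gamma=K_nn^\top$ with $K_n=n^\top\Gamma n$.

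Next choose $v\in\sC-x_0$ with $n^\top v<0$, and let $\eta\in C([0,T];\R_+)$. For $\epsilon>0$ small, $X_0=x_0+\epsilon v$ and $y=x_0+\epsilon\eta v$ lie in $\sC$. If $x$ is the corresponding solution of~\eqref{eq:test}, then $\xi=n^\top(x-x_0)/(\epsilon\,n^\top v)$ is nonnegative and solves $\xi=1+\mu K_n(\eta-\xi)$. So $K_n$ is completely positive.

\smallskip
(iii)$\Rightarrow$(ii). Let $n$ be a tangent normal at $x_0$, and let $x$ solve~\eqref{eq:test} with $g\equiv X_0$. Then $n^\top(x_0-x)$ solves the scalar equation~\eqref{eq:test} with kernel $K_n$, a nonnegative constant input and a nonnegative target. It is thus nonnegative, and $x$ stays in every tangent half-space.

\smallskip
It is clear that (iv) implies (ii). Finally, assume (iii) and that $\sC$ contains no line. The tangent normals span $\R^d$, since a nonzero vector orthogonal to all of them would be the direction of a line in $\sC$. For a scalar kernel $K$, let $E_K=\{n\in\R^d:n^\top\Gamma=Kn^\top\}$. These spaces are joint eigenspaces of the matrices $\int_A\Gamma(t,s)^\top\ud s$, so those belonging to distinct kernels are in direct sum. Hence the $K_n$ take finitely many values $K_1,\dots,K_m$, and $\R^d=E_{K_1}\oplus\dots\oplus E_{K_m}$. Use as coordinates the forms $x\mapsto n^\top x$, with $n$ running through a basis of each $E_{K_j}$. Then $\Gamma=\diag(K_j\Id)$. Each tangent half-space involves only one block of coordinates, so $\sC$ is a product.
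\end{proof}

\subsection{Necessity of the condition on the coefficients}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The kernel $K_j(t,s)\ind_{s>a}$ is completely positive, by Lemma~\ref{lem:admissible} with $\alpha=\mu\ind_{(a,T]}$, and it is bounded by $\kappa_j$. So \SDE{\kappa} is sufficient by Theorem~\ref{thm:product}.

Conversely, assume that~\eqref{eq:restart} is always solvable in $\sC$. Let $\lambda\in(0,\infty)^m$ agree with $\kappa$ at its finite entries. We construct consistent steps for the constant sequence $\lambda_N=\lambda$. Proposition~\ref{prop:existence}, applied to $g\equiv x$ and to the constant block-diagonal kernel $\lambda\ind_{s\le t}$, then gives \SDE{\lambda}. Since $\sC$ is a product, we can construct each component of the steps separately. Fix $j$, and denote $j$-th components by a superscript.

By Lemma~\ref{lem:max}, for $N$ large we can choose $0\le a<u\le T$, depending on $N$ and $j$, so that $\ell_N=\int_a^uK_j(u,s)\,\ud s$ satisfies
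\[
\frac{\ell_N}{\lambda_j\delta}\to1,\qquad u-a\le\delta\ \text{ if }\kappa_j<\infty,\qquad u-a\le\delta/2\ \text{ if }\kappa_j=\infty .
\]
In the first case we take a maximizer for $L(\delta)$. In the second, $L(\delta/2)\ge\lambda_j\delta$ for $N$ large; we take a maximizer for $L(\delta/2)$ and increase $a$ until $\ell_N=\lambda_j\delta$.

Let $X$ solve~\eqref{eq:restart} from $(a,x)$, and let $\Delta W=W_{a+\delta}-W_a$. Define
\[
F^{N,j}_x(\Delta W)=\lambda_j^{-1}\,\E[X^j_u-x^j\,|\,\Delta W].
\]
After a change on a null set, $x^j+\lambda_jF^{N,j}_x$ is $\sC_j$-valued. Exchangeability of the increments of $W$ gives the classical bridge identity
\begin{equation}\label{eq:bridge}
\E\bigl[W_{s'}-W_s\,\big|\,\cF_s,W_{a+\delta}\bigr]=\frac{s'-s}{a+\delta-s}\,(W_{a+\delta}-W_s),\qquad a\le s<s'\le a+\delta .
\end{equation}
In particular, $\E[\int_a^uK_j(u,s)\,\ud W_s\,|\,\Delta W]=\ell_N\delta^{-1}\Delta W$. Hence
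\[
F^{N,j}_x(\Delta W)=\frac{\ell_N}{\lambda_j\delta}\bigl(\delta\,b^j(x)+\sigma^j(x)\Delta W\bigr)+\lambda_j^{-1}(R_1+R_2),
\]
where, with $\varphi_s=K_j(u,s)(\sigma^j(X_s)-\sigma^j(x))$,
\[
R_1=\E\Bigl[\int_a^uK_j(u,s)\bigl(b^j(X_s)-b^j(x)\bigr)\ud s\,\Big|\,\Delta W\Bigr],\qquad R_2=\E\Bigl[\int_a^u\varphi_s\,\ud W_s\,\Big|\,\Delta W\Bigr].
\]
By Lemma~\ref{lem:apriori}, $\|X_s-x\|_{L^2}\le C\omega(\delta)(1+|x|)$ on $[a,u]$, with $C$ independent of $a$. Let $\eta_N$ be the negligible sequence of Lemma~\ref{lem:modulus} for $r_N=C\omega(\delta)$. As $K_j\ge0$, we have $\|R_1\|_{L^2}\le\ell_N\eta_N\le C\delta\eta_N$. Also $\E R_2=0$.

We claim that $\|R_2\|_{L^2}\le C\sqrt\delta\,\eta_N$. If $\kappa_j<\infty$, this is the It\^o isometry. Suppose that $\kappa_j=\infty$. If $a\le s<s'\le u$ and $\psi$ is $\cF_s$-measurable, then~\eqref{eq:bridge} and $a+\delta-s\ge\delta/2$ give
\[
\bigl\|\E[\psi\,(W_{s'}-W_s)\,|\,\Delta W]\bigr\|_{L^2}\le\frac{s'-s}{\sqrt{a+\delta-s}}\,\|\psi\|_{L^2}\le\sqrt{2/\delta}\,(s'-s)\|\psi\|_{L^2}.
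\]
Approximating $\varphi$ by elementary integrands, we obtain $\|R_2\|_{L^2}\le\sqrt{2/\delta}\int_a^u\|\varphi_s\|_{L^2}\,\ud s\le\sqrt{2/\delta}\,\ell_N\eta_N$, which proves the claim.

The $j$-th component therefore contributes at most $C\eta_N+C\,|\ell_N/(\lambda_j\delta)-1|\,(1+|x|)$ to $e_N$. This is negligible, so the steps are consistent.
\end{proof}

\section{Properties of domain-preserving kernels}\label{S:kernels}

Throughout this section, $(g,\Gamma)$ preserves $\sC$.

\subsection{Admissible inputs}

\begin{proof}[Proof of Lemma~\ref{lem:admissible}]
Let $z=\alpha(y-g-\Gamma z)$ and choose $\mu>\sup\alpha$. Let $\mathcal S(y)=(\Id+\mu\Gamma)^{-1}(g+\mu\Gamma y)$ be the solution map of~\eqref{eq:test}. It sends $L^2(0,T;\sC)$ into $C([0,T];\sC)$. By convexity, the map
\[
x\longmapsto\mathcal S\bigl((1-\alpha/\mu)\,x+(\alpha/\mu)\,y\bigr)
\]
of $C([0,T];H)$ leaves the closed set $C([0,T];\sC)$ invariant. By~\eqref{eq:theta}, it is a contraction for the weighted norm when $\beta$ is large. Its unique fixed point is therefore $\sC$-valued. The fixed point equation reads $x=g+\Gamma(\alpha(y-x))$, and $g+\Gamma z$ solves it.
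\end{proof}

Now let $z$ be an admissible input that vanishes after time $a$, and set $G=g+\Gamma z$. Let $I=(a,a+\delta]\subset[0,T]$, and let $V$ be the operator on $L^2(I;H)$ given by $(Vv)(t)=\int_a^t\Gamma(t,s)v(s)\,\ud s$. An input supported in $I$ has no effect on $[0,a]$. Hence, directly from the definition,
\begin{equation}\label{eq:concat}
z'=\mu\,(y'-G-Vz')\text{ on }I,\quad\mu\ge0,\quad y'\in L^2(I;\sC)\quad\Longrightarrow\quad z+z'\ind_I\text{ is admissible}.
\end{equation}

\subsection{An explicit step for bounded kernels}

Equation~\eqref{eq:test} is implicit in $x$. The next lemma says that, for a bounded kernel, its explicit version also stays in $\sC$, up to the rate $1/(c\delta)$. This is the source of the constant $\kappa(\Gamma)$. The use of Bernstein's theorem for positive resolvents is classical, see \cite{Are}.

\begin{lemma}\label{lem:PW}
Let $c>0$ be such that $\|\Gamma(t,s)\|\le c$ for all $t\in I$ and almost all $s\in I$. Then, for every $y\in L^2(I;\sC)$,
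\[
G(t)+\frac1{c\delta}\,V(y-G)(t)\in\sC,\qquad t\in I .
\]
\end{lemma}

\begin{proof}
By induction, $|V^{n+1}v(t)|\le c\,\|v\|_{L^1(I)}\,c^n(t-a)^n/n!$. Thus
\[
U_\mu=V(\Id+\mu V)^{-1}=\sum_{n\ge0}(-\mu)^nV^{n+1}
\]
is defined for all real $\mu$, and $(-\partial_\mu)^nU_\mu=n!\,U_\mu^{n+1}$.

Let $\mu>0$ and suppose that $G+v\in L^2(I;\sC)$. Then $z'=\mu(\Id+\mu V)^{-1}v$ satisfies~\eqref{eq:concat} with $y'=G+v$. By Lemma~\ref{lem:admissible}, $G+Vz'=G+\mu U_\mu v$ lies in $\sC$ everywhere on $I$. Iterating from $v=y-G$, we get
\begin{equation}\label{eq:iterate}
G(t)+\mu^{n+1}U_\mu^{n+1}v(t)\in\sC,\qquad n\ge0,\quad\mu>0,\quad t\in I .
\end{equation}

Fix $t\in I$ and a half-space $\{x:\langle p,x\rangle\le h\}$ that contains $\sC$. Let $q=h-\langle p,G(t)\rangle\ge0$ and
\[
F(\mu)=\sum_{n\ge0}(-\mu)^n\langle p,V^{n+1}v(t)\rangle,\qquad\mu\in\mathbb C .
\]
This function is entire, and $|F(\mu)|\le Ce^{c\delta|\mu|}$. By~\eqref{eq:iterate}, for $\mu>0$ and $n\ge0$,
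\[
(-1)^nF^{(n)}(\mu)=n!\,\langle p,U_\mu^{n+1}v(t)\rangle\le n!\,q\,\mu^{-n-1}.
\]
This says that $q/\mu-F(\mu)$ is completely monotone on $(0,\infty)$. By Bernstein's theorem, it is the Laplace transform of a positive measure $\nu$ on $[0,\infty)$. Therefore
\[
F(\mu)=\int_{[0,\infty)}e^{-\mu\tau}\varrho(\ud\tau),\qquad\operatorname{Re}\mu>0,\qquad\text{where }\varrho(\ud\tau)=q\,\ud\tau-\nu(\ud\tau).
\]
The finite signed measure $e^{-\tau}\varrho(\ud\tau)$ has Fourier transform $\zeta\mapsto F(1+i\zeta)$. This function is entire, of exponential type at most $c\delta$, and bounded on the real axis. By the Phragm\'en--Lindel\"of principle \cite[Theorem 6.2.4]{Boa}, it is bounded by $Ce^{c\delta|\operatorname{Im}\zeta|}$. By the Paley--Wiener--Schwartz theorem \cite[Theorem 7.3.1]{Hor}, a distribution whose Fourier transform obeys this bound is supported in $[-c\delta,c\delta]$. So $\varrho$ is supported in $[0,c\delta]$. Letting $\mu\downarrow0$, we find
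\[
\langle p,Vv(t)\rangle=F(0)=q\,c\delta-\nu([0,c\delta])\le q\,c\delta .
\]
Thus $G(t)+Vv(t)/(c\delta)$ lies in every closed half-space that contains $\sC$, and hence in $\sC$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
We use the notation above with $I=I_k$, and set $v=y-G$ and $z'=(\lambda_N\delta)^{-1}S_kv$.

\emph{Case $\kappa=\infty$.} Let $\mu=(\lambda_N\delta)^{-1}$. Since $|Vv(t)|\le\omega(\delta)\|v\|_I$, the choice~\eqref{eq:lambdaN} gives
\[
\|\mu V\|\le\frac{\omega(\delta)}{\lambda_N\sqrt\delta}\le\sqrt{\omega(\delta)}\to0 .
\]
So $S_k=(\Id+\mu V)^{-1}$ tends to the identity in norm, uniformly in $k$. We have $z'=\mu(y-G-Vz')$, and~\eqref{eq:concat} applies.

\emph{Case $\kappa<\infty$.} Let $c_N$ be the maximum of $\kappa$ and $\sup_t\esssup_{s\ge t-\delta}\|\Gamma(t,s)\|$. Then $c_N\to\kappa$, because $\kappa\ge\kappa(\Gamma)$. Let $\theta=1-1/N$ and $S_k=(\theta\kappa/c_N)\Id$, so that $z'=\theta v/(c_N\delta)$. By Lemma~\ref{lem:PW} and convexity,
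\[
y'=\theta\Bigl(G+\frac{Vv}{c_N\delta}\Bigr)+(1-\theta)\,y
\]
belongs to $L^2(I;\sC)$. Moreover $y'-G-Vz'=(1-\theta)v$. So~\eqref{eq:concat} applies with $\mu=\theta/((1-\theta)c_N\delta)$.
\end{proof}

\subsection{A maximum principle for completely positive kernels}

The last lemma is a form of the maximum principle of potential theory. It says that a completely positive kernel is largest near the diagonal.

\begin{lemma}\label{lem:max}
Let $K$ be completely positive, and let $L(h)$ be the maximum of $\int_a^uK(u,s)\,\ud s$ over $0\le a\le u\le T$ with $u-a\le h$. Then
\[
\lim_{h\downarrow0}\frac{L(h)}h=\kappa(K)=\sup_t\esssup_sK(t,s).
\]
\end{lemma}

\begin{proof}
Let $J=(a,a+h]\subset[0,T]$, $\epsilon>0$, $c=L(h)+\epsilon$ and $z=-\ind_J$. The function $x=c+Kz$ satisfies $x\ge\epsilon$ on $J$. So $z$ is an admissible input for the pair $(c,K)$ and the set $\R_+$, with $\alpha=\epsilon^{-1}\ind_J$ and $y=(x-\epsilon)\ind_J$. By Lemma~\ref{lem:admissible}, $x\ge0$ on $[0,T]$. Letting $\epsilon\downarrow0$ gives $\int_JK(t,s)\,\ud s\le L(h)$ for every $t$. By Lebesgue's differentiation theorem,
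\[
\sup_t\esssup_sK(t,s)\le\liminf_{h\downarrow0}\frac{L(h)}h .
\]
The inequalities $\limsup_{h\downarrow0}L(h)/h\le\kappa(K)\le\sup_t\esssup_sK(t,s)$ follow from the definitions.
\end{proof}

\end{document}
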